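\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\call}[1]{\langle #1\rangle}
\newcommand{\he}[1]{\mathsf{ht}(#1)}
\newcommand{\paras}[1]{\mathsf{ps}(#1)}
\newcommand{\cut}[1]{\mathsf{cut}(#1)}
\newcommand{\val}[1]{\mathsf{val}(#1)}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\rhs}{\mathrm{rhs}}

\title{Deciding Linear Height and Linear Size-to-Height Increase of
Macro Tree Transducers without a Normal Form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Deciding Linear Increase Properties without a Normal Form}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
We give a short and self-contained proof of the theorem of Gallot, Maneth,
Nakano, and Peyrat that linear height increase and linear size-to-height
increase are decidable for (total deterministic) macro tree transducers.
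The transducer is not brought into any normal form. Instead, we describe the
height of its output by max-plus recurrences and prove one lemma about such
recurrences: boundedness is decidable, and an unbounded quantity reaches the
value $n$ on a tree of size $O(n)$. The lemma is applied twice, first to find
the state calls that can contribute arbitrarily much to the height, and then
to the number of such calls that can be nested. Both properties are decided in
this way, and whenever one of them fails, the growth is at least quadratic.
\end{abstract}

\section{Introduction}

A macro tree transducer~\cite{EV85} (``mtt'') is a finite set of functions,
called states, that are defined by recursion on an input tree and that may
carry output trees in parameters. Parameters allow calls to be nested, and so
the height of the output can be exponential in the size of the input.
Weaker models behave better (see~\cite{FV98}). For a top-down tree transducer
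the output height is linear in the input height (\emph{linear height
increase}, ``LHI''). For an attributed tree transducer it is linear in the
input size (\emph{linear size-to-height increase}, ``LSHI'').

Gallot, Maneth, Nakano, and Peyrat~\cite{GMNP24} proved that both properties
are decidable for mtts. Their proof has two substantial parts. The first is an
iterated construction, with new states and new look-ahead in every round, which
produces a ``depth proper'' transducer. The second is a pumping argument which
extracts a particular pattern of loops from unboundedly nested calls; it is
carried out for LSHI and then adapted to LHI. Here we prove the same theorem
with neither part, and without appeal to any other decidability result on
transducers.

A small example shows what has to be detected. Consider the mtt with input
symbols $a$ (unary) and $e$ (nullary) and these rules:
\[
\begin{array}{lcl@{\qquad}lcl}
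\call{q_0,a(x_1)} &\to& \call{q_1,x_1}(\call{q_0,x_1}) &
\call{q_1,a(x_1)}(y_1) &\to& \call{q_1,x_1}(y_1)\\
\call{q_0,e} &\to& e &
\call{q_1,e}(y_1) &\to& g(y_1).
\end{array}
\]
If we suspend the computation at the input node of depth $n$, then $n$ calls
of $q_1$ are waiting at that node, nested one inside the other. This is
harmless, because each of them adds only one to the height: $a^n(e)$ is
translated into $g^n(e)$. Now change the right-hand side $\call{q_1,x_1}(y_1)$
to $g(\call{q_1,x_1}(y_1))$. The nesting is the same as before, but a call
of $q_1$ can now put its parameter arbitrarily deep, and the output for
$a^n(e)$ has height $n(n+1)/2$.

The normal form of~\cite{GMNP24} removes the harmless calls from the transducer.
We leave them in place and do not count them. Let us call the other calls
\emph{deep}. The transducer has LSHI if and only if boundedly many deep calls
are nested at a single input node, and it has LHI if and only if boundedly many
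are nested at any set of incomparable input nodes. The ``if'' direction holds
because the bounded contribution of a harmless call can be charged to the deep
call that issued it.

For the ``only if'' direction we observe that the depth of a parameter and the
number of nested deep calls obey recurrences of the same kind, built from
$\max$ and $+$. Every unbounded quantity of this kind reaches the value $n$ on
a tree of size $O(n)$ (Lemma~\ref{lm:gap}). Hence unbounded nesting gives an
input context of size $O(n)$ with $n$ nested deep calls, and each deep call can
be made to contribute $n$ by an input tree of size $O(n)$. Plugging the trees
into the context gives an output of height $\Omega(n^2)$. The resulting input
has height $O(n)$, and if the context has one hole, it has size $O(n)$ too.
So one argument serves for both properties.

Several ingredients come from earlier work. From~\cite{GMNP24} we take the
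distinction between parameters of bounded and of unbounded depth, the two
notions of nesting, the accounting by input nodes and by input levels, and the
idea of feeding a deep tree to nested calls. That paper in turn builds on the
treatment of linear size increase by Engelfriet and Maneth~\cite{EM03}.
Gallot, Lhote, and Nguy\~{\^e}n~\cite{GLN26} gave a second proof for LSHI, which
also avoids the normal form. They pass to nondeterministic top-down tree
transducers and then to weighted tree automata, for which they compute the exact
degree of polynomial growth. This yields more than LSHI, but it measures the
input by its size; for LHI we know of no proof other than that
of~\cite{GMNP24}. Our Lemma~\ref{lm:system} is a numerical form of the known
technique of following output paths by a top-down transducer
(cf.~\cite{DE98,GLN26}). We claim no novelty for the statement of
Lemma~\ref{lm:gap} either. Boundedness of such quantities was decided by
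Seidl~\cite{Sei94} and by Drewes and Engelfriet~\cite{DE98}, a gap between
bounded and linear growth is part of the results of~\cite{GLN26}, and pumping
on sets of states goes back to Aho and Ullman~\cite{AU71}. We give a direct
proof of the lemma. The contribution of this paper is to show that this
elementary lemma, used twice, is all that the theorem needs.

\section{Preliminaries}

Let $\N=\{0,1,\dots\}$ and $[k]=\{1,\dots,k\}$. For a ranked alphabet $\Sigma$
we write $\Sigma^{(k)}$ for its symbols of rank $k$ and $T_\Sigma$ for the finite
trees over $\Sigma$. Trees in $T_\Sigma(Z)$ may also have leaves labeled by
elements of the set $Z$. We use variables $X_k=\{x_1,\dots,x_k\}$ and parameters
$Y_m=\{y_1,\dots,y_m\}$.

The nodes of a tree $s$ form the set $V(s)\subseteq\N^*$, where the root is the
empty word $\varepsilon$ and $ui$ is the $i$-th child of $u$. The \emph{depth} of
a node is its length. The \emph{size} $|s|$ is the number of nodes, and the
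\emph{height} $\he{s}$ is the largest depth of a node. The subtree at $u$ is
$s/u$. An \emph{antichain} is a (possibly empty) set of nodes none of which is a
proper ancestor of another. By $t[z\leftarrow t_z\mid z\in Z]$ we denote the
result of replacing, simultaneously, every leaf of $t$ with a label $z\in Z$ by
the tree $t_z$.

\subsection{Regular Look-Ahead}

A \emph{tree automaton} $(P,\Sigma,h)$ has a finite set $P$ of states and a map
$h_\sigma:P^k\to P$ for each $\sigma\in\Sigma^{(k)}$. It assigns to each tree the
state $h(\sigma(s_1,\dots,s_k))=h_\sigma(h(s_1),\dots,h(s_k))$. Let
$L_p=\{s\in T_\Sigma\mid h(s)=p\}$. We always discard the states with
$L_p=\emptyset$. A tree language is \emph{regular} if it is a union of sets
$L_p$ of some tree automaton.

The devices below select their rules by the states that a tree automaton, the
\emph{look-ahead}, assigns to subtrees. Let $f$ map $T_\Sigma$ to a finite set,
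and suppose that $f(\sigma(s_1,\dots,s_k))$ can be computed from $\sigma$ and the
pairs $(h(s_i),f(s_i))$. Then these pairs are the states of a tree automaton,
which can replace the look-ahead if the rules ignore the second component. We
call this \emph{refining} the look-ahead so that $h(s)$ determines $f(s)$. In
particular, we can refine it to determine membership in a given regular language.

\subsection{Macro Tree Transducers}

A (total, deterministic) \emph{macro tree transducer with regular look-ahead}
(``mttr'') $M=(Q,P,\Sigma,\Delta,q_0,R,h)$ consists of ranked alphabets $Q$,
$\Sigma$, and $\Delta$ of states, input symbols, and output symbols, a look-ahead
$(P,\Sigma,h)$, an initial state $q_0\in Q^{(0)}$, and a set $R$ that contains one
rule
\[
\call{q,\sigma(x_1:p_1,\dots,x_k:p_k)}(y_1,\dots,y_m)\to
\rhs(q,\sigma,p_1,\dots,p_k)
\]
for all $q\in Q^{(m)}$, $\sigma\in\Sigma^{(k)}$, and $p_1,\dots,p_k\in P$. The
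right-hand side is a tree in $T_{\Delta\cup\call{Q,X_k}}(Y_m)$, where a symbol
$\call{q',x_i}\in\call{Q,X_k}$ has the rank of $q'$. An mtt is an mttr with one
look-ahead state.

We use the inductive form of the semantics, which is equivalent to the one by
rewriting~\cite{EV85}. For $q\in Q^{(m)}$ and $s=\sigma(s_1,\dots,s_k)$, the tree
$M_q(s)\in T_\Delta(Y_m)$ is $\sem{\rhs(q,\sigma,h(s_1),\dots,h(s_k))}_s$, where
\begin{align*}
\sem{y_l}_s&=y_l,\\
\sem{\delta(\xi_1,\dots,\xi_n)}_s&=\delta(\sem{\xi_1}_s,\dots,\sem{\xi_n}_s)
  \qquad\text{for }\delta\in\Delta^{(n)},\\
\sem{\call{q',x_i}(\xi_1,\dots,\xi_n)}_s&=
  M_{q'}(s_i)[y_l\leftarrow\sem{\xi_l}_s\mid l\in[n]].
\end{align*}
The output of $M$ on $s$ is $M(s)=M_{q_0}(s)$. Parameters may be copied and
deleted freely.

\section{Max-Plus Systems}

Only the height of the output matters to us, so we replace the transducer by
recurrences for numbers.

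\begin{definition}
A \emph{max-plus system} $A=(\Theta,P,\Sigma,h,W)$ consists of a finite set
$\Theta$ of \emph{counters}, a look-ahead $(P,\Sigma,h)$, and, for all
$\theta\in\Theta$, $\sigma\in\Sigma^{(k)}$, and $p_1,\dots,p_k\in P$, a finite
nonempty set $W(\theta,\sigma,p_1,\dots,p_k)$ of words. The letters of these
words are $1$ and the \emph{calls} $\call{\eta,x_i}$ with $\eta\in\Theta$ and
$i\in[k]$.

The numbers $A_\theta(s)\in\N$ are defined by induction on
$s=\sigma(s_1,\dots,s_k)$. At $s$, the letter $1$ has value $1$, the letter
$\call{\eta,x_i}$ has value $A_\eta(s_i)$, and the value of a word is the sum of
the values of its letters. Then $A_\theta(s)$ is the largest value of a word in
\[
W(\theta,s):=W(\theta,\sigma,h(s_1),\dots,h(s_k)).
\]
\end{definition}

Throughout, $r\geq 1$ is an upper bound on the length of the words of $A$.

\subsection{Construction of the System and an Example}

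For each state we use one counter for the height of its output and one for the
depth of each parameter. The words are read off the paths of the right-hand
sides.

\begin{lemma}\label{lm:system}
Given an mttr $M$, one can construct a max-plus system $A$ with a counter
$\theta_0$ such that $A_{\theta_0}(s)=\he{M(s)}$ for every input tree $s$.
\end{lemma}

\begin{proof}
Let $\paras{t}$ be the set of parameters that occur in $t$. The three equations
for $\sem{\cdot}_s$ show that $\paras{\sem{\xi}_s}$ can be computed from $\xi$ and
the sets $\paras{M_{q'}(s_i)}$. So we may refine the look-ahead, as
in~\cite{EM99}, such that $h(s)$ determines $\paras{M_q(s)}$ for all $q\in Q$.

Let $d_0(t)=\he{t}$, and for $j\geq 1$ let $d_j(t)$ be the largest depth of a leaf
$y_j$ in $t$. Here $\max\emptyset=-\infty$. For $t\in T_\Delta(Y_n)$ and $j\geq 0$
we have
\begin{multline}\label{eq:subst}
d_j(t[y_l\leftarrow t_l\mid l\in[n]])=\\
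\max\big(\{d_0(t)\mid j=0\}\cup\{d_l(t)+d_j(t_l)\mid y_l\in\paras{t}\}\big),
\end{multline}
where $\{z\mid j=0\}$ stands for $\{z\}$ if $j=0$ and for $\emptyset$ otherwise.

The counters of $A$ are the pairs $(q,j)$ with $q\in Q^{(m)}$ and $0\leq j\leq m$,
and $\theta_0=(q_0,0)$. Let $s=\sigma(s_1,\dots,s_k)$ and $p_i=h(s_i)$. For the
subtrees of right-hand sides define sets of words by
\begin{align*}
W_j(y_l)&=\{\varepsilon\mid j=0\text{ or }j=l\},\\
W_j(\delta(\xi_1,\dots,\xi_n))&=\{\varepsilon\mid j=0\}\;\cup
   \bigcup_{l\in[n]}1\cdot W_j(\xi_l),\\
W_j(\call{q',x_i}(\xi_1,\dots,\xi_n))&=\{\call{(q',0),x_i}\mid j=0\}\;\cup\!\!
   \bigcup_{y_l\in\paras{M_{q'}(s_i)}}\!\!\call{(q',l),x_i}\cdot W_j(\xi_l),
\end{align*}
where the dot is concatenation. These sets depend on $s$ only through
$p_1,\dots,p_k$, so we can put
\[
W((q,j),\sigma,p_1,\dots,p_k)=\{\varepsilon\}\cup
W_j(\rhs(q,\sigma,p_1,\dots,p_k)).
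\]
We show $A_{(q,j)}(s)=\max\{0,d_j(M_q(s))\}$ by induction on $s$. A call
$\call{(q',l),x_i}$ is used above only if $d_l(M_{q'}(s_i))\geq 0$, so by the
induction hypothesis this number is its value. By induction on $\xi$,
using~\eqref{eq:subst} in the third case, the largest value of a word in
$W_j(\xi)$ is therefore $d_j(\sem{\xi}_s)$. Taking for $\xi$ the whole right-hand
side gives the assertion.
\qed
\end{proof}

For the first transducer of the Introduction, let $\alpha=(q_0,0)$,
$\beta=(q_1,1)$, and $\gamma=(q_1,0)$. We obtain $A_\alpha(e)=0$,
$A_\beta(e)=A_\gamma(e)=1$, and
\begin{align*}
A_\alpha(a(s))&=\max\{A_\gamma(s),\,A_\beta(s)+A_\alpha(s)\},\\
A_\beta(a(s))&=A_\beta(s),\qquad
A_\gamma(a(s))=\max\{A_\gamma(s),\,A_\beta(s)\}.
\end{align*}
For the second transducer, $1$ is added to the right-hand sides in the last line.

\subsection{Deciding Boundedness}

The next lemma contains the only pumping argument of this paper.

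\begin{lemma}\label{lm:gap}
Let $A$ be a max-plus system, $\theta_0$ any of its counters, and $L$ a regular
tree language.
(1)~It is decidable whether $A_{\theta_0}$ is bounded on $L$.
(2)~If it is not, then there are trees $t_1,t_2,\ldots\in L$ with $|t_n|=O(n)$ and
$A_{\theta_0}(t_n)\geq n$.
\end{lemma}

\begin{proof}
A counter $\theta$ is positive on $s=\sigma(s_1,\dots,s_k)$ if and only if some
word in $W(\theta,s)$ contains the letter $1$ or a call $\call{\eta,x_i}$ with
$\eta$ positive on $s_i$. So we may refine the look-ahead such that $h(s)$
determines which counters are positive on $s$, and whether $s\in L$. It then
suffices to treat the case that $L=L_{p_0}$ for a state $p_0$ and that $\theta_0$
is positive on $L_{p_0}$. From the words in each set
$W(\theta,\sigma,p_1,\dots,p_k)$ we erase all calls $\call{\eta,x_i}$ such that
$\eta$ is zero on $L_{p_i}$. This changes no value, and now \emph{every letter has
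value at least $1$}.

We construct a finite directed multigraph. Its vertices are the pairs $(p,S)$ such
that $S\subseteq\Theta$ is a set of counters that are positive on $L_p$. To obtain
the edges leaving $(p,S)$, choose $\sigma$ and $p_1,\dots,p_k$ with
$h_\sigma(p_1,\dots,p_k)=p$, and choose a nonempty word
$w_\theta\in W(\theta,\sigma,p_1,\dots,p_k)$ for every $\theta\in S$. Each such
choice contributes the $k$ edges
\[
(p,S)\to(p_i,S_i),\quad\text{where }
S_i=\{\eta\mid\call{\eta,x_i}\text{ occurs in some }w_\theta\}
\text{ and }i\in[k].
\]
These edges are \emph{splitting} if some $w_\theta$ has length at least $2$. One
can decide whether a cycle with a splitting edge is reachable from
$(p_0,\{\theta_0\})$. Hence the following two cases prove the lemma.

\smallskip\noindent
\emph{Case 1: such a cycle is reachable.} We construct the trees $t_n$. For a
vertex $(p,S)$ and $t\in L_p$ let
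\[
e_S(t)=\sum_{\theta\in S}(A_\theta(t)-1)\;\geq\;0.
\]
Fix one tree in each set $L_p$. Given an edge $(p,S)\to(p_i,S_i)$ as above and
$t\in L_{p_i}$, let $t'\in L_p$ be the tree with root $\sigma$ that has $t$ as its
$i$-th subtree and the fixed tree of $L_{p_j}$ as its $j$-th subtree for $j\neq i$.
Writing $\val{a}$ for the value at $t'$ of a letter $a$, and summing over
occurrences of letters, we have for every $\theta\in S$
\[
A_\theta(t')-1\;\geq\;(|w_\theta|-1)+\sum_{a\text{ in }w_\theta}(\val{a}-1).
\]
All terms on the right are nonnegative, and for each $\eta\in S_i$ the term
$A_\eta(t)-1$ appears for at least one $\theta$. Summing over $\theta\in S$ gives
$e_S(t')\geq e_{S_i}(t)$, with strict inequality if the edge is splitting.
Moreover, $|t'|-|t|$ is bounded by a constant.

Now take a path from $(p_0,\{\theta_0\})$ that leads to the cycle and runs through
it $n$ times. It has $O(n)$ edges, at least $n$ of them splitting. Start with the
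fixed tree for its last vertex and apply the step $t\mapsto t'$ for each edge, from
the last to the first. The result $t_n\in L_{p_0}$ has size $O(n)$, and
$A_{\theta_0}(t_n)>e_{\{\theta_0\}}(t_n)\geq n$.

\smallskip\noindent
\emph{Case 2: no such cycle is reachable.} Then no path from $(p_0,\{\theta_0\})$
uses the same splitting edge twice, so the number of splitting edges on these paths
is bounded. That $A_{\theta_0}$ is bounded on $L_{p_0}$ is thus a consequence of the
following statement: if every path from $(p,S)$ has at most $n$ splitting edges,
then $A_\theta(s)\leq r^{n+1}$ for all $\theta\in S$ and $s\in L_p$.

We prove it by induction on $s=\sigma(s_1,\dots,s_k)$. For each $\theta\in S$ choose
$w_\theta\in W(\theta,s)$ of value $A_\theta(s)$; it is nonempty since
$A_\theta(s)\geq 1$. This choice gives edges $(p,S)\to(h(s_i),S_i)$, and every
letter of $w_\theta$ has value $1$ or value $A_\eta(s_i)$ with $\eta\in S_i$. If
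every $w_\theta$ is a single letter, then its value is at most $r^{n+1}$ by
induction. Otherwise the edges are splitting, so paths from $(h(s_i),S_i)$ have at
most $n-1$ splitting edges. By induction every letter then has value at most $r^n$,
and every $w_\theta$ has value at most $r^{n+1}$.
\qed
\end{proof}

\section{Linear Height and Linear Size-to-Height Increase}

An mttr $M$ has \emph{LSHI} if $\he{M(s)}\leq c\cdot|s|$ for some $c$ and all
input trees $s$. It has \emph{LHI} if $\he{M(s)}\leq c\cdot(\he{s}+1)$ for some $c$
and all $s$. (In~\cite{GMNP24} the latter bound is written $c\cdot\he{s}$. Read
literally, this requires in addition that the finitely many inputs of height $0$
have outputs of height $0$, which can be tested directly.)

Fix $M$, and let $A=(\Theta,P,\Sigma,h,W)$ and $\theta_0$ be as in
Lemma~\ref{lm:system}. A pair $(\theta,p)\in\Theta\times P$ is \emph{deep} if
$A_\theta$ is unbounded on $L_p$. A \emph{context} is a tree in $T_\Sigma(P)$, and
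its \emph{holes} are its leaves with a label in $P$. We extend the look-ahead to
contexts by $h(p)=p$.

To count nested deep calls we define a second max-plus system $N$, which reads
contexts and has the same counters as $A$.
\begin{itemize}
\item For a symbol $\sigma\in\Sigma$, the words of $N$ are those of $A$ with all
letters $1$ erased.
\item For a hole $p$, the only word for $\theta$ is $1$ if $(\theta,p)$ is deep,
and $\varepsilon$ otherwise.
\end{itemize}
We say that $M$ is \emph{finite deep nesting} if $N_{\theta_0}$ is bounded on the
contexts with exactly one hole, and \emph{finite deep yield nesting} if
$N_{\theta_0}$ is bounded on all contexts.

For instance, in the first transducer of the Introduction only $\alpha$ is deep, and
$N_\alpha(a^n(p))=1$. In the second, all three counters are deep, and
$N_\alpha(a^n(p))=n+1$.

\begin{lemma}\label{lm:decidable}
It is decidable whether $M$ is finite deep nesting, and whether it is finite deep
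yield nesting.
\end{lemma}

\begin{proof}
Lemma~\ref{lm:gap}(1) for $A$ tells us which pairs are deep, so $N$ can be
constructed. The set of contexts with exactly one hole and the set of all contexts
are regular. Apply Lemma~\ref{lm:gap}(1) to $N$ and these two sets.
\qed
\end{proof}

\begin{lemma}\label{lm:upper}
(1)~If $M$ is finite deep nesting, then it has LSHI.
(2)~If $M$ is finite deep yield nesting, then it has LHI.
\end{lemma}

\begin{proof}
Choose $B\geq 1$ such that $A_\theta(s)\leq B$ whenever $(\theta,h(s))$ is not deep.
For an antichain $U$ of $s\in T_\Sigma$, let $\cut{s,U}$ be the context in which the
subtree at each $u\in U$ is replaced by the hole $h(s/u)$. We claim: if
$(\theta,h(s))$ is deep and $V(s)$ is the disjoint union of antichains
$U_1,\dots,U_\ell$, then
\begin{equation}\label{eq:upper}
A_\theta(s)\;\leq\; rB\sum_{j=1}^{\ell}N_\theta(\cut{s,U_j}).
\end{equation}
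The proof is by induction on $s=\sigma(s_1,\dots,s_k)$. Say that the root lies in
$U_1$. Then $\cut{s,U_1}$ is the hole $h(s)$, so the summand for $j=1$ equals $1$.
For $j\geq 2$ let $U_j^i=\{u\mid iu\in U_j\}$. Then $V(s_i)$ is the disjoint union
of the antichains $U_2^i,\dots,U_\ell^i$, and
\[
\cut{s,U_j}=\sigma(\cut{s_1,U_j^1},\dots,\cut{s_k,U_j^k}).
\]
Take $w\in W(\theta,s)$ of value $A_\theta(s)$. Let
$\call{\theta_1,x_{i_1}},\dots,\call{\theta_m,x_{i_m}}$ list, with repetitions, the
calls $\call{\eta,x_i}$ in $w$ for which $(\eta,h(s_i))$ is deep. The remaining
letters of $w$, at most $r$ in number, have value at most $B$ each. By the
induction hypothesis,
\[
A_\theta(s)\;\leq\; rB+\sum_{\nu=1}^{m}A_{\theta_\nu}(s_{i_\nu})
\;\leq\; rB+rB\sum_{j=2}^{\ell}\sum_{\nu=1}^{m}
N_{\theta_\nu}(\cut{s_{i_\nu},U_j^{i_\nu}}).
\]
Cutting does not change look-ahead states. So $w$, with its letters $1$ erased, is
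a word of $N$ for $\theta$ at $\cut{s,U_j}$, and the inner sum is at most
$N_\theta(\cut{s,U_j})$. This proves~\eqref{eq:upper}.

Now let $c$ be the bound on $N_{\theta_0}$ and let $s\in T_\Sigma$. If
$(\theta_0,h(s))$ is not deep, then $\he{M(s)}\leq B$. Otherwise we
use~\eqref{eq:upper}. For~(1), split $V(s)$ into $|s|$ singletons. Each cut has one
hole, so $\he{M(s)}\leq rBc\cdot|s|$. For~(2), split $V(s)$ into the $\he{s}+1$ sets
of nodes of equal depth. This gives $\he{M(s)}\leq rBc\cdot(\he{s}+1)$.
\qed
\end{proof}

\begin{lemma}\label{lm:lower}
(1)~If $M$ is not finite deep nesting, then there are input trees $s_1,s_2,\dots$
with $|s_n|=O(n)$ and $\he{M(s_n)}\geq n^2/|\Theta|$.
(2)~If $M$ is not finite deep yield nesting, then there are input trees
$s_1,s_2,\dots$ with $\he{s_n}=O(n)$ and $\he{M(s_n)}\geq n^2/|\Theta|$.
\end{lemma}

\begin{proof}
Lemma~\ref{lm:gap}(2) for $N$ provides contexts $c_n$ of size $O(n)$ with
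$N_{\theta_0}(c_n)\geq n$; in case~(1) they have exactly one hole.
Lemma~\ref{lm:gap}(2) for $A$ provides, for every deep pair $(\eta,p)$, trees
$t_{\eta,p,n}\in L_p$ of size $O(n)$ with $A_\eta(t_{\eta,p,n})\geq n$. For the other
pairs let $t_{\eta,p,n}$ be a fixed tree of $L_p$.

Fix $n$. Different counters may need different trees in the holes, so we try each
counter in turn: for a context $z$ and $\eta\in\Theta$ let
$z^\eta=z[p\leftarrow t_{\eta,p,n}\mid p\in P]$. We claim that, for all
$\theta\in\Theta$,
\begin{equation}\label{eq:lower}
\sum_{\eta\in\Theta}A_\theta(z^\eta)\;\geq\; n\cdot N_\theta(z).
\end{equation}
The proof is by induction on $z$. Let $z$ be a hole $p$. If $(\theta,p)$ is not
deep, the right-hand side is $0$. If it is deep, the right-hand side is $n$, and the
summand for $\eta=\theta$ is at least $n$. Now let $z=\sigma(z_1,\dots,z_k)$, and let
$\call{\theta_1,x_{i_1}}\cdots\call{\theta_m,x_{i_m}}$ be a word of $N$ for $\theta$
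at $z$ that has value $N_\theta(z)$. Filling holes does not change look-ahead
states. So this word, with some letters $1$ inserted, lies in $W(\theta,z^\eta)$ for
every $\eta$. Hence
\[
\sum_{\eta\in\Theta}A_\theta(z^\eta)
\;\geq\;\sum_{\nu=1}^{m}\sum_{\eta\in\Theta}A_{\theta_\nu}(z_{i_\nu}^\eta)
\;\geq\; n\sum_{\nu=1}^{m}N_{\theta_\nu}(z_{i_\nu})
\;=\;n\cdot N_\theta(z).
\]

By~\eqref{eq:lower} for $z=c_n$ and $\theta=\theta_0$, there is an $\eta$ such that
$s_n=c_n^\eta$ satisfies $\he{M(s_n)}=A_{\theta_0}(s_n)\geq n^2/|\Theta|$. The tree
$s_n$ consists of a context of size $O(n)$ with trees of size $O(n)$ in its holes.
So its height is $O(n)$, and if there is only one hole, its size is $O(n)$.
\qed
\end{proof}

The trees of Lemma~\ref{lm:lower} refute LSHI and LHI, respectively. Together with
Lemma~\ref{lm:upper} this shows that LSHI is equivalent to finite deep nesting, and
LHI to finite deep yield nesting. Lemma~\ref{lm:decidable} now yields the main
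theorem.

\begin{theorem}
For a given mttr $M$ it is decidable (1)~whether $M$ has linear size-to-height
increase, and (2)~whether $M$ has linear height increase.
\end{theorem}

\section{Conclusions}

Both linear increase properties of an mttr reduce to boundedness of max-plus
recurrences, and thereby to the search for a cycle in a finite graph. The proof
also shows that nothing lies between linear and quadratic growth: if the output
height is not linear in the size (the height) of the input, then it is
$\Omega(n^2)$ on some inputs of size (height) $O(n)$.

Two things are not recovered by this approach. It does not produce the depth proper
normal form, which is a structural result in its own right (see~\cite{DNP26} for
work that builds on the analysis of~\cite{GMNP24}). Nor does it give the exact
degree of growth, which~\cite{GLN26} computes with respect to the size of the input.
It would be interesting to know whether repeating the passage from $A$ to $N$
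determines the degree with respect to the height of the input.

\end{document}
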